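\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\HH{\mathcal{H}}
\def\OO{\mathcal{O}}
\def\NN{\mathcal{N}}
\def\oo{\mathfrak{o}}
\def\zb{{\bar z}}
\def\nb{\bar\nabla}
\def\d{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{\bf Classification of branched Willmore 2-spheres in the $n$-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

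Immersed Willmore 2-spheres have been classified in $S^5$ by Ma, Wang and Wang, and in $S^n$ by Ma, Pedit and Wang. We treat Willmore 2-spheres in $S^n$ with finite total curvature and arbitrary point singularities. Let $k$ be the number of points where the map is not smooth; smooth branch points are not counted. Exactly one of two cases occurs: (1) the surface is an iterated adjoint transform of a minimal surface in $\R^n$ with rational Weierstrass data; (2) it is not of this form even locally, $k\ge4$, and finitely many B\"acklund transforms move it into $S^{k-1}$. In particular, the three classes of Ma, Wang and Wang contain all branched Willmore 2-spheres in $S^5$ with $k\le3$.

For every $k\ge4$ we construct an embedded example of type (2) for which the dimension $k-1$ cannot be lowered.

\medskip
{\bf Keywords:} Willmore surfaces, branch points, adjoint transform, B\"acklund transform, minimal surfaces, monodromy

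\medskip
{\bf MSC(2020): 53A31, 53A10, 53C43}

\section{Introduction}

A surface in $S^n$ is \emph{Willmore} if it is stationary for the conformally invariant energy
\[W=\int(1+|H|^2)\,\d A.\]
The Willmore 2-spheres were determined by Bryant \cite{Bryant} for $n=3$, and by Ejiri, Musso and Montiel \cite{Ejiri,Musso,Montiel} for $n=4$. In the next dimension the answer involves the adjoint transforms of Ma \cite{Ma}.

\begin{theorem}[Ma--Wang--Wang \cite{MWW}]\label{thm-MWW}
Up to a M\"obius transformation, an immersed Willmore 2-sphere in $S^5$ is superconformal in $S^4$, or minimal in $\R^5$, or an adjoint transform of a superconformal minimal surface in $\R^5$.
\end{theorem}

Ma, Pedit and Wang \cite{MPW} have since removed the restriction on $n$. They show that an immersed Willmore 2-sphere is the projection of a special twistor curve, or arises from a Euclidean minimal surface by repeated adjoint transforms. Both proofs rest on the vanishing of holomorphic differentials on $S^2$, and both assume a smooth immersion.

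Singular spheres cannot be avoided, however. They appear as bubbles in compactness and min-max arguments, and the minimal surfaces used in these classifications may themselves be singular after compactification. By a \emph{branched Willmore 2-sphere} we mean a continuous map $y:S^2=\C\cup\{\infty\}\to S^n$ which is a conformal Willmore immersion outside finitely many points $p_i$, with finite area and square integrable second fundamental form. No equation is imposed at the $p_i$, so inverted catenoids are included.

The classification results we know for such spheres concern codimension at most two. Lamm and Nguyen \cite{LN} extended Bryant's theorem to spheres in $S^3$ with at most three branch points, counted with multiplicity. Michelat and Rivi\`ere \cite{MR} treated spheres in $S^3$ and $S^4$ which are limits or bubbles of Willmore immersions. Martino's preprint \cite{Martino} concerns spheres in $S^3$ that satisfy the Willmore equation across the singular points. Our main theorem restricts neither the codimension nor the singularities.

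\begin{theorem}\label{main}
Let $y:S^2\to S^n$ be a branched Willmore 2-sphere, and let $k$ be the number of points near which $y$ is not $C^\infty$. Exactly one of the following holds.
\begin{enumerate}
\item[(1)] Up to a M\"obius transformation, $y$ is obtained by finitely many adjoint transforms from a branched minimal surface $x$ in $\R^n$ for which $x_z$ is a rational function of $z$. In this case $y$ is a rational function of $z$, $\zb$ and the $\log|z-p_i|$.
\item[(2)] No open piece of $y$ is obtained from a Euclidean minimal surface by adjoint transforms. In this case $k\ge4$, and finitely many B\"acklund transforms take $y$ to a Willmore surface in a sphere of dimension at most $k-1$.
\end{enumerate}
\end{theorem}

The transforms are defined in Section~3, and their number may be zero. The surface $x$ is complete, of genus $0$ and of finite total curvature. For $k\le3$ only case (1) is possible, however many smooth branch points there are. When $n=5$ this extends Theorem~\ref{thm-MWW} as follows.

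\begin{corollary}\label{cor-S5}
A branched Willmore 2-sphere in $S^5$ with $k\le3$ belongs to one of the three classes of Theorem~\ref{thm-MWW}, the minimal surfaces being complete, possibly branched, of genus $0$ and of finite total curvature.
\end{corollary}

Both bounds in case (2) are optimal.

\begin{theorem}\label{thm-sharp}
For every $k\ge4$ there is a $C^1$-embedded branched Willmore 2-sphere in $S^{k-1}$ with exactly $k$ non-smooth points which belongs to case (2). No sequence of adjoint and B\"acklund transforms, in any $S^n\supset S^{k-1}$, takes it into $S^{k-2}$.
\end{theorem}

Thus the number of non-smooth points bounds the essential codimension. In $S^5$, for instance, the spheres of type (2) come from $S^3$ when $k=4$, and from $S^4$ when $k=5$. We should also say what is not proved. The transformed surfaces are single valued, but we define them only off a proper real-analytic subset of the punctured sphere. We do not show that the final surface in case (2) has finite total curvature, and we do not parametrize the surfaces in $S^{k-1}$ that occur.

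At singular points the differentials of \cite{MWW,MPW} may have poles, so we work instead with the monodromy of the associated family of flat connections \cite{Uh}. The proof has four steps.
\begin{enumerate}
\item (Local monodromy.) Around each singular point the monodromy is conjugate to a translation of $\R^n$, whatever the multiplicity and the codimension.
\item (Dichotomy.) Either these translations have a common fixed point, or at least four of them are non-trivial. In the second case smooth branch points do not contribute, and the monodromy fixes $n+2-k$ independent vectors.
\item (Adjoint transforms.) In the first case there is a parallel lattice of Laurent series, and a suitable adjoint transform moves the surface one step closer to it.
\item (B\"acklund transforms.) In the second case two fixed vectors allow us to remove one ambient dimension.
\end{enumerate}

Several tools are borrowed. The study of holonomy by means of Fredholm families goes back to Hitchin \cite{Hitchin}, and Bohle \cite{Bohle} used holonomy to classify constrained Willmore tori in $S^4$. The lattices are a version of Segal's Grassmannian model \cite{Segal}. The flat family attached to an adjoint pair is due to H\'elein \cite{Helein} and Ma \cite{Ma}. Our B\"acklund transforms are modelled on those of Burstall and Quintino \cite{BQ}, and our parallel Laurent polynomials are polynomial conserved quantities as in \cite{QS}. We also use Mumford's parity argument \cite{Mumford} and Scott's inequality \cite{Scott}. Producing singular Willmore surfaces by prescribing points on them is an idea of Chen and Li \cite{CL}.

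Sections~2 and~3 set up the associated family and the two transforms. Section~4 describes the monodromy. The two cases of Theorem~\ref{main} occupy Sections~5 and~6, and the examples are in Section~7. Two analytic statements are proved in the appendix.

\section{Willmore surfaces and their associated families}

We use the light cone model as in \cite{BPP,MWW}. All bundles are complexified, and $\<\,,\>$ is the complex bilinear extension of the product of $\R^{n+2}_1$.

Let $M\subset\C$ be a domain and $y:M\to S^n$ a conformal immersion. Let $Y$ be its lift with $\<Y_z,Y_\zb\>=\frac12$. The mean curvature sphere is $V=\Span\{Y,Y_z,Y_\zb,Y_{z\zb}\}$. Let $N\in V$ be the real null vector with $\<N,Y\>=-1$ and $N\perp Y_z$. For sections $\xi$ of $V^\perp$, with normal connection $D$, one has
\begin{equation}\label{structure}
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,& N_z&=-2\<\kappa,\bar\kappa\>Y_z-sY_\zb+2D_\zb\kappa,\\
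Y_{z\zb}&=-\<\kappa,\bar\kappa\>Y+\tfrac12N,\quad& \xi_z&=D_z\xi+2\<\xi,D_\zb\kappa\>Y-2\<\xi,\kappa\>Y_\zb.
\end{aligned}
\end{equation}
Here $\kappa\in V^\perp$ is the Hopf differential, and $y$ is \emph{superconformal} if $\<\kappa,\kappa\>=0$.

Write $\d=\mathcal D+\NN$, where $\mathcal D$ preserves $V$ and $V^\perp$ and $\NN$ exchanges them. The \emph{associated family} is
\begin{equation}\label{family}
\d_\lambda=\mathcal D+\lambda^{-1}\NN_z\d z+\lambda\NN_\zb\d\zb=\nabla\,\d z+\nb\,\d\zb,\qquad\lambda\in\C^*.
\end{equation}
These connections are metric, they are real for $|\lambda|=1$, and $\d_1=\d$. They are all flat exactly when $y$ is Willmore \cite{Ejiri,BQ}, and then $y$ is real analytic.

For sections depending on $\lambda$ put
\[\bar v(\lambda)=\overline{v(1/\bar\lambda)},\qquad(\tau v)(\lambda)=Rv(-\lambda),\]
where $R=1$ on $V$ and $R=-1$ on $V^\perp$. These involutions commute and preserve parallel sections. We call $v$ \emph{real} if $\bar v=v$, \emph{even} if $\tau v=v$, and \emph{odd} if $\tau v=-v$.

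Let $\F$ be the field of quotients of complex valued real-analytic functions on $M$. A \emph{Willmore surface over $M$} is a real null line in $\F^{n+2}$ which defines a conformal Willmore immersion at generic points. Then $V$, $\d_\lambda$ and the null plane $Z=\Span\{Y,Y_\zb\}$ are defined over $\F$. The normalized lift $Y$ involves a square root. It is used only in local computations, and $\F Y$ denotes the line that it determines.

Put $t=\lambda^2$ and $\oo=\F[[t]]$. The even elements of $\F^{n+2}((\lambda))$ form a vector space $\HH$ of dimension $n+2$ over $\F((t))$. A \emph{lattice} is the $\oo$-span of a basis. Let $(u,v)$ be the constant term of $\<u,v\>\in\F((t))$. The annihilator of a lattice $\Lambda$ for this form is
\[\Lambda^\perp=\{v:\<v,\Lambda\>\subset t\oo\},\]
and $\Lambda$ is \emph{self-dual} if $\Lambda^\perp=\Lambda$. The surface determines the decreasing lattices
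\[F^0=V+\lambda V^\perp+\lambda^2V+\cdots,\qquad F^1=Z+F^2,\qquad F^2=\lambda V^\perp+\lambda^2V+\cdots,\]
continued by $F^{j+3}=tF^j$. We write $F=F^1$. From \eqref{structure},
\begin{equation}\label{filtration}
F^\perp=F,\quad(F^0)^\perp=F^2,\quad\nb F^j\subset F^j,\quad\nabla F^{j+1}\subset F^j,\quad F+\nabla F=F^0.
\end{equation}
The skew form $(\nabla u,v)$ on $F$ has kernel $F^2=\{u\in F:\nabla u\in F\}$. It is therefore non-degenerate on the plane $Z=F/F^2$.

\section{Adjoint transforms and B\"acklund transforms}

\subsection{The adjoint transform}

Given a function $\mu$, put $P=Y_z+\frac\mu2Y$ and $\hat Y=N+\bar\mu Y_z+\mu Y_\zb+\frac12|\mu|^2Y$, and
\[\theta=\mu_z-\tfrac12\mu^2-s,\qquad\rho=\bar\mu_z-2\<\kappa,\bar\kappa\>,\qquad\eta=D_\zb\kappa+\tfrac{\bar\mu}2\kappa.\]
Then \eqref{structure} becomes
\begin{equation}\label{adj-structure}
\begin{gathered}
Y_z=-\tfrac\mu2Y+P,\qquad\hat Y_z=\tfrac\mu2\hat Y+\rho P+\theta\bar P+2\eta,\qquad P_z=\tfrac\mu2P+\tfrac\theta2Y+\kappa,\\
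\bar P_z=-\tfrac\mu2\bar P+\tfrac12\hat Y+\tfrac\rho2Y,\qquad\xi_z=D_z\xi+2\<\xi,\eta\>Y-2\<\xi,\kappa\>\bar P.
\end{gathered}
\end{equation}
The map $\hat y=[\hat Y]$ is an \emph{adjoint transform} of the Willmore surface $y$ if $\theta=0$ and $\<\eta,\eta\>=0$. Ma \cite{Ma} proved that a non-constant adjoint transform is Willmore and has $y$ as one of its own adjoint transforms. If $\hat y$ is constant, all mean curvature spheres pass through it, so $y$ is minimal in $\R^n=S^n\setminus\{\hat y\}$.

\begin{lemma}\label{lem-adjoint}
Let $\hat y$ be an adjoint transform of $y$ and $U=\Span\{Y,\hat Y\}$. Define $\d^U_\lambda$ as in \eqref{family}, using the splitting $U\oplus U^\perp$. Let $g$ multiply $P$ by $\lambda^{-1}$ and $\bar P$ by $\lambda$, and fix $U\oplus V^\perp$. Then $g\,\d_\lambda g^{-1}=\d^U_\lambda$.

If $\hat y$ is not constant and $\hat g$ is the corresponding map for $\hat y$, then $\hat g^{-1}g$ identifies $(\HH,\d_\lambda)$ with the same data for $\hat y$. The self-dual lattice of $\hat y$ becomes
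\[\hat F=G+\F\hat Y,\qquad\text{where }G=\F\bar P+F^2.\]
\end{lemma}

\begin{proof}
For the first claim, write $\nabla$ in the frame $Y,\hat Y,\lambda P,\lambda^{-1}\bar P,\xi$, using \eqref{adj-structure} with $\theta=0$. The factor $\lambda^{-1}$ then occurs exactly in the terms that exchange $U$ and $U^\perp$. Conjugation gives the statement for $\nb$.

Next, $gG=\lambda U^\perp+\lambda^2U+\cdots$ is symmetric in $y$ and $\hat y$, and $gF=\F Y+gG$. Exchanging $y$ and $\hat y$ gives the second claim.
\end{proof}

In a Euclidean chart we use the lift $X=X_0+x+\frac12|x|^2X_\infty$, where $X_0,X_\infty\perp\R^n$ are null and $\<X_0,X_\infty\>=-1$. Put $b^\sharp=b+(b\cdot x)X_\infty$ for $b\in\C^n$.

Suppose that $x=f+\bar f$ is minimal, with $f$ holomorphic, and take $\hat y=[X_\infty]$. Put $x_\lambda=\lambda^{-1}f+\lambda\bar f$. For constant $b$ we have $\d^U_\lambda b^\sharp=(b\cdot\d x_\lambda)X_\infty$, and $\d^U_\lambda X=(\d x_\lambda)^\sharp$. So $\d^U_\lambda$ has the parallel frame
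\begin{equation}\label{min-frame}
X_\infty,\qquad b^\sharp-(b\cdot x_\lambda)X_\infty,\qquad X-x_\lambda^\sharp+\tfrac12(x_\lambda\cdot x_\lambda)X_\infty.
\end{equation}

\subsection{The B\"acklund transform}

A Willmore surface over $M$ defines a vector bundle $E$ on the projective $t$-line over the field $\F$. Its sections over $t\ne0,\infty$ are the even elements of $\F^{n+2}[\lambda,\lambda^{-1}]$. Its completed stalks at $0$ and $\infty$ are $E_0=F$ and $E_\infty=\bar F$. The form $\<u,v\>\d t/t$ is a perfect pairing on $E$ with values in the canonical bundle $\OO(-2)$, and
\[H^0(E)=Z\cap\bar Z=\F Y.\]

Let $c\in\C$ with $|c|<1$. Let $w$ be a parallel rational section of $E$ with a pole of order exactly one at $c$, such that $\<w,w\>\d t/t$ is regular at $c$. Put
\[G_c=\{v\in E_c:\operatorname{res}_c\<v,w\>\d t/t=0\},\qquad\hat E_c=G_c+\F w.\]
Since $(t-c)w\in G_c$, this is a lattice. The pairing is regular on it, and is perfect because $G_c$ has codimension one in both $E_c$ and $\hat E_c$. Let $\hat E$ be the bundle obtained from $E$ by this change at $c$ and the conjugate change at $1/\bar c$.

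\begin{proposition}\label{prop-backlund}
Assume that no real null line in $\F(\lambda)^{n+2}$ is parallel. Then there are a Willmore surface $\hat y$ over $M$ and a real orthogonal matrix $g$ over $\F(\lambda)$ which carries $\tau$, $\d_\lambda$ and $\hat E$ to the involution, the associated family and the bundle of $\hat y$. Moreover $g(1)=I$, and $g$ has poles only where $\lambda^2=c$ or $1/\bar c$.
\end{proposition}

We call $\hat y$ a \emph{B\"acklund transform} of $y$. For $c\ne0$ it is determined by a parallel null line of $\d_{\sqrt c}$, as in \cite{BQ}. We also allow the limiting value $c=0$.

\begin{proof}
Since $w$ is parallel, $\nabla$ preserves all stalks of $\hat E$ away from $0$, and $\nb$ preserves all stalks away from $\infty$.

\emph{Step 1: the stalk at $0$.} Put $\hat F=\hat E_0$, $\hat F^0=\hat F+\nabla\hat F$ and $\hat F^2=(\hat F^0)^\perp$. We claim that
\begin{equation}\label{hat-filtration}
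\<\hat F^0+\nabla\hat F^0,\hat F^0\>\subset\oo,\qquad\dim\hat F^0/\hat F\in\{0,2\}.
\end{equation}
For $c\ne0$ this follows from \eqref{filtration}. For $c=0$ we have $\hat F^0\subset F^0+\F w$, $\<w,w\>\in t\oo$ and $\<w,F\>\subset\oo$. Differentiating the last relation twice gives $\<w,F^0+\nabla F^0\>\subset\oo$, and the inclusion follows. The dimension is at most $\dim(F^0+\F w)/\hat F\le3$. It is even, being the rank of the skew form $(\nabla u,v)$ on $\hat F$. This proves \eqref{hat-filtration}. In particular $\nabla\hat F\subset t^{-1}\hat F$.

\emph{Step 2: the splitting type.} Consider the change at $c$ alone. Let $G\subset G'$ be the intersection and the sum of the old and new bundles. Riemann--Roch and Serre duality give $h^0(G')-h^0(G)=1$. By the residue theorem, the image of $H^0(G')$ in the plane $G'/G$ is a null line. The two null lines of this plane correspond to the old and new bundles. Hence $h^0$ changes by $\pm1$. The same holds at $1/\bar c$, so $h^0(\hat E)$ is odd.

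Split $\hat E$ into line bundles by Grothendieck's theorem. Global sections are mutually orthogonal, since $H^0(\OO(-2))=0$. Their values at $\lambda=1$ form a real null subspace, which has dimension at most one in Lorentzian signature. So exactly one summand has non-negative degree, and self-duality gives
\[\hat E=\OO(j)\oplus\OO(-1)^n\oplus\OO(-j-2),\qquad j\ge0.\]
The real null line $\OO(j)$ is not parallel, so $\nabla$ induces a non-zero map
\[\OO(j)\longrightarrow\big(\hat E/\OO(j)\big)\otimes\OO(1)=\OO^n\oplus\OO(-j-1).\]
Hence $j=0$ and the map vanishes nowhere. Its non-vanishing at $t=0$ gives $\dim\hat F^0/\hat F=2$. Let $\hat Y$ be a real generator of $H^0(\hat E)$. Non-vanishing at $t=1$ says that $\hat y=[\hat Y(1)]$ is not constant.

\emph{Step 3: the gauge.} Let $\tilde E$ be the bundle on the $\lambda$-line which is the pull-back of $\hat E$ over $\lambda\ne0,\infty$, has stalk $\tilde F=\hat F^0\oplus\lambda^{-1}\hat F^2$ at $0$, and has the conjugate stalk at $\infty$. By \eqref{hat-filtration}, $\tilde F$ is an $\F[[\lambda]]$-module preserved by $\lambda\nabla$ and $\nb$. The form $\<\,,\>$ is a perfect $\OO$-valued pairing on $\tilde E$.

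The vectors $\hat Y,\nabla\hat Y,\nb\hat Y,\nabla\nb\hat Y$ are even global sections of $\tilde E$, so their products do not depend on $\lambda$. Since $\nabla\hat Y\in\hat E_\infty$, the product $\<\nabla\hat Y,\nabla\hat Y\>$ vanishes at $\infty$, hence identically. Thus $\hat y$ is conformal, and it is generically immersed. At $\lambda=1$ the four sections span its mean curvature sphere $\hat V$, so they span a trivial non-degenerate subbundle.

The orthogonal complement of this subbundle is self-dual, real, and positive definite at $\lambda=1$. Its summands of positive degree form a real null subbundle, so there are none. Hence $\tilde E$ is trivial. Define $g$ by $g(\lambda)\psi(\lambda)=\psi(1)$ for $\psi\in H^0(\tilde E)$.

The even part of $H^0(\tilde E)\cong\tilde F/\lambda\tilde F$ is $\hat F^0/\hat F^2$, which has dimension four. So $g$ maps it to $\hat V$, and maps the odd part to $\hat V^\perp$. The operator $\nabla$ commutes with $\tau$ and maps $H^0(\tilde E)$ into $H^0(\tilde E)+\lambda^{-1}H^0(\tilde E)$. Therefore $g\nabla g^{-1}$ has a constant term which preserves $\hat V$ and $\hat V^\perp$, and a $\lambda^{-1}$-term which exchanges them. At $\lambda=1$ it equals $\partial_z$. So the flat family $g\,\d_\lambda g^{-1}$ is the associated family of $\hat y$, and $\hat y$ is Willmore. Finally $\hat F=\hat F^2+\Span\{\hat Y,\nb\hat Y\}$, so $g\hat E$ is the bundle of $\hat y$.
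\end{proof}

\section{The monodromy of a branched Willmore 2-sphere}

From now on $y$ is a branched Willmore 2-sphere, immersed on $M=S^2\setminus\{p_0,\dots,p_l\}$. After adding regular points, we may assume that $p_0=\infty$ and that $l$ is odd. ``Almost all'' means all but finitely many.

\subsection{The local monodromy}

Near a puncture take a centred coordinate $z$, put $r=|z|$, and write $y$ in a Euclidean chart as $x$, with $x(0)=0$. We use the following estimates of Bernard and Rivi\`ere \cite[Theorem I.1, Proposition I.1, \S II.1]{BR}. There is an integer $m\ge1$ such that $|x_z|/r^{m-1}$ has a positive limit at $0$. For every $\epsilon>0$, the Gauss map $\mathbf n$ and the mean curvature vector satisfy
\begin{equation}\label{BR}
|\d\mathbf n|=O(r^{-\epsilon}),\qquad|H|=O(r^{1-m-\epsilon}),\qquad|\d H|=O(r^{-m-\epsilon}).
\end{equation}

In particular $\mathbf n$ is continuous at $0$. Choose orthonormal tangent and normal frames $e_i$ and $n_\alpha$ as smooth functions of $\mathbf n$. Then
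\begin{equation}\label{frame}
X,\qquad e_i^\sharp,\qquad\xi_\alpha=n_\alpha^\sharp+(H\cdot n_\alpha)X,\qquad X^*=X_\infty+H^\sharp+\tfrac12|H|^2X
\end{equation}
is a real frame with constant Gram matrix, and the $\xi_\alpha$ span $V^\perp$. We have $\d X=(\d x)^\sharp$ and
\[\<\d e_i^\sharp,X^*\>=\d e_i\cdot H-\tfrac12|H|^2e_i\cdot\d x,\qquad\<\d\xi_\alpha,X^*\>=-n_\alpha\cdot\d H.\]
The connection coefficients among the $e_i^\sharp$ and $\xi_\alpha$ are $O(r^{-\epsilon})$.

Put $a=m-\frac12$, and let $\|\cdot\|$ be the Hermitian norm for which $r^{-a}X$, $e_i^\sharp$, $\xi_\alpha$, $r^aX^*$ is a unitary frame. With $\epsilon=\frac18$, the connection matrix $\Omega_\lambda$ of $\d_\lambda$ in the frame \eqref{frame} satisfies
\begin{equation}\label{basic}
\|\Omega_\lambda\|=O(r^{-5/8}),
\end{equation}
locally uniformly in $\lambda\in\C^*$. This is integrable along rays. Hence radial parallel transport between radii $r<r'$ has norm at most $C(r'/r)^a$ in either direction.

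We write $(v\wedge\gamma)u=\<v,u\>\gamma-\<\gamma,u\>v$. If $v\ne0$ is null and $\gamma\perp v$, we call $\exp(v\wedge\gamma)$ a \emph{translation with axis} $\C v$.

\begin{lemma}\label{lem-local}
The $\d_\lambda$-parallel sections $\psi$ along a ray with $\|\psi\|\to0$ form a null line $L(\lambda)$. It is continuous in $\lambda$, it is real for $|\lambda|=1$, and $L(1)$ is the point $y(0)$.

Every parallel orthogonal endomorphism $B$ with $\|B-I\|\to0$ is a translation with axis $L(\lambda)$. This applies to the monodromy around the puncture.
\end{lemma}

\begin{proof}
In the unitary frame, the radial equation has coefficient matrix $r^{-1}{\rm diag}(a,0,\dots,0,-a)$ plus an integrable term. By Levinson's theorem \cite[Theorem 1.3.1]{Eastham}, there is a parallel basis of the form
\[X+o(r^a),\qquad e_i^\sharp+o(1),\qquad\xi_\alpha+o(1),\qquad X^*+o(r^{-a}).\]
The first section spans $L$. It solves a Volterra equation from $r=0$, so it is continuous in $\lambda$. Products of parallel sections are constant, so $L$ is null and the bounded parallel sections form $L^\perp$. From $|x|=O(r^m)$ and \eqref{BR} we get $\|X_0\|\to0$, which identifies $L(1)$.

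We have $\|(B-I)\psi\|=o(\|\psi\|)$. So $B-I$ kills $L$ and maps $L^\perp$ into $L$. An orthogonal map with these properties is a translation with axis $L$. By \eqref{basic}, the holonomy of the circle of radius $r$ is $I+O(r^{3/8})$.
\end{proof}

\subsection{The global monodromy}

\begin{lemma}\label{lem-group}
Let $T_i=\exp A_i\ne I$, $1\le i\le q$, be real translations, with $A_i=v_i\wedge\gamma_i$ and $T_1\cdots T_q=I$. Let $\Gamma$ be the group they generate, and put $S=\sum\im A_i$. If the axes agree, the $A_i$ commute and their triple products vanish. Otherwise:
\begin{enumerate}
\item[(a)] some element of $\Gamma$ has trace different from $n+2$, and $\Gamma$ preserves no real null line;
\item[(b)] every $\Gamma$-invariant subspace containing one of the axes contains $S$;
\item[(c)] $S$ is Lorentzian, $S^\perp$ is the space of fixed vectors, and $3\le\dim S\le q$;
\item[(d)] if $q=3$, then $\tr(T_1T_2^{-1})=n+34$.
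\end{enumerate}
\end{lemma}

\begin{proof}
If $v_i=v_j=v$, then $A_iA_ju=-\<\gamma_i,\gamma_j\>\<v,u\>v$. This gives the first assertion. Note that $\<\gamma_i,\gamma_i\>>0$, and that $\<v_i,v_j\>\ne0$ for different axes.

(a) For different axes $\tr(A_i^2A_j^2)\ne0$, so $\tr(T_i^hT_j^h)$ is a polynomial of degree four in $h$. The only real null line preserved by $T_i$ is its axis.

(b) For different axes, $A_jv_i$ and $A_j^2v_i$ span $\im A_j$, which contains $v_j$. Apply this twice.

(c) The space $S$ contains two independent real null vectors and the degenerate plane $\im A_1$. So it is Lorentzian, of dimension at least three. Also $\bigcap\ker A_i=S^\perp$. Following \cite{Scott}, consider the maps
\[S\to\bigoplus\im A_i\to S,\qquad u\mapsto\big((T_i-I)u\big)_i,\qquad(u_i)\mapsto\sum T_1\cdots T_{i-1}u_i.\]
The first is injective, because $S\cap S^\perp=0$. The image of the second contains each $\im A_i$, by induction on $i$. The composite is $T_1\cdots T_q-I=0$. Hence $2\dim S\le2q$.

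(d) Now $\Gamma$ acts on $S$ through $SO^+(2,1)=PSL_2(\R)$. After conjugation in $PGL_2(\R)$, $T_1$ and $T_2$ are represented by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ with $b\ne0$. Their product is parabolic, so $b=-4$. Then $T_1T_2^{-1}$ is represented by a matrix of trace $6$. Its trace is $35$ on $S$ and $n-1$ on $S^\perp$.
\end{proof}

Fix a base point $z_0$ and standard loops around the punctures. Their monodromies $T_i(\lambda)$ are holomorphic in $\lambda\in\C^*$ and have product $I$. They are translations with axes $L_i(\lambda)$, and Lemma~\ref{lem-group} applies to the non-trivial ones for each $\lambda\in S^1$.

We say that $y$ has \emph{unipotent monodromy} if the monodromy of every loop has trace identically $n+2$. In that case the axes of the non-trivial $T_i(\lambda)$ agree for every $\lambda\in S^1$. Otherwise (a)--(d) hold for almost all $\lambda\in S^1$. We shall show that these are the two cases of Theorem~\ref{main}.

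On the universal cover $\tilde M$ put $\ell_i=\log(z-p_i)$ for $1\le i\le l$. Deck transformations shift $(\ell_i)$ by arbitrary elements of $(2\pi\mathrm i\,\mathbb Z)^l$, so the $\ell_i$ are algebraically independent over $\F$. Let $\mathcal S_j(\lambda)$ be the space of $\d_\lambda$-parallel sections on $\tilde M$ which are polynomials of degree at most $j$ in the $\ell_i$, with single-valued coefficients. The following is proved in the appendix.

\begin{proposition}\label{prop-poly}
For each $j$ there are parallel sections, Laurent polynomial in $\lambda$, whose values form a basis of $\mathcal S_j(\lambda)$ for almost all $\lambda$.
\end{proposition}

\section{Willmore 2-spheres with unipotent monodromy}

\begin{proposition}\label{prop-unipotent}
If $y$ has unipotent monodromy, then case (1) of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
\emph{Step 1: a parallel lattice.} For $\lambda\in S^1$, the logarithms $A_i$ of the $T_i$ commute and their triple products vanish. If $\psi$ is parallel, then $\exp(-\sum\ell_iA_i/2\pi\mathrm i)\psi$ is single valued, so $\psi\in\mathcal S_2(\lambda)$. Proposition~\ref{prop-poly} thus gives $n+2$ independent parallel Laurent polynomials $\psi_j$. Choosing among the $\psi_j+\tau\psi_j$ and $\lambda(\psi_j-\tau\psi_j)$, we may take them even.

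Let $\mathcal P$ be their span over $\C((t))$. The $A_i=2\pi\mathrm i\,\partial/\partial\ell_i$ act on it by matrices over $\C(t)$. Evaluation at $z_0$ is an isometry, and the preimage of $F(z_0)$ is a self-dual $\C[[t]]$-lattice $\Lambda_0\subset\mathcal P$.

We can arrange that the $A_i$ preserve $\Lambda_0$. Suppose that they are not all zero. The identities valid on $S^1$ show that the non-zero $A_i^2$ have a common null line as image, and that $A_i=v\wedge\gamma_i$ with $\gamma_i\perp v$, where $v$ spans this line. Scale $v$ to be primitive in $\Lambda_0$, and split off a hyperbolic plane:
\[\Lambda_0=\C[[t]]v\oplus\Lambda_1\oplus\C[[t]]v^*.\]
We may take $\gamma_i\in\C((t))\Lambda_1$. Replacing $v,v^*$ in this sum by $t^{-q}v,t^qv^*$, with $q$ large, gives an invariant self-dual lattice.

Let $\phi_j$ be the constant term of $\psi_j$ as a polynomial in the $\ell_i$. The $\phi_j$ have the same Gram matrix as the $\psi_j$, so they form a basis of $\HH$. In this basis
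\begin{equation}\label{fuchs}
\nb=\partial_\zb,\qquad\nabla=\partial_z-\frac1{2\pi\mathrm i}\sum_{i=1}^l\frac{A_i}{z-p_i}.
\end{equation}
Thus $\Lambda_0$ generates a self-dual lattice $\Lambda\subset\HH$ which is preserved by $\nabla$ and $\nb$.

\emph{Step 2: rationality.} Call a lattice \emph{rational} if it has a basis whose coordinates with respect to $(\phi_j)$ lie in $\C(z)((t))$. Rational lattices are $\nb$-invariant. We claim that $F$ is rational.

Choose $q$ with $t^q\Lambda\subset F\subset t^{-q}\Lambda$. Represent a basis of $t^{-q}\Lambda/t^q\Lambda$ by $\C[t,t^{-1}]$-combinations of the $\phi_j$. These define $\nb$-holomorphic sections of the finite rank bundle $t^{-2q}F/F$ over $M$, and $F/t^q\Lambda$ is the space of linear relations among them. They grow at most like a power of $1/r$ at the punctures. By Section~\ref{app-extension} they are meromorphic on a compact double cover of $S^2$. So the reduced echelon basis of their relations has meromorphic entries. These entries are single valued on $M$, hence rational in $z$.

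\emph{Step 3: the descent.} The form $(\nabla u,v)$ vanishes on $F\cap\Lambda$. So the image of $F\cap\Lambda$ in $Z$ has dimension at most one. By \eqref{fuchs}, $F^2$ is rational. We can therefore choose a rational lattice $G$ of codimension one in $F$ with
\[F^2+(F\cap\Lambda)\subset G.\]
The line $G/F^2$ is $\nb$-invariant, so it is not $\F Y$. Hence $G=\F\bar P+F^2$ for some $\mu$, and \eqref{adj-structure} gives $\theta=0$.

Since $F\cap(\Lambda+G)=G$, we have $\Lambda+G\ne\Lambda+F$. Taking annihilators, we find $w\in\Lambda\cap G^\perp$ with $w\notin F$. Now $G^\perp=G+\F Y+\F\hat Y$ and $(w,w)=0$, so after scaling $w\in\hat Y+G$. Then
\[\nabla w\in2\lambda^{-1}\eta+F^0.\]
But $\nabla w\in\Lambda$, so $\<\nabla w,\nabla w\>\in t\oo$. The coefficient of $t^{-1}$ gives $\<\eta,\eta\>=0$. Thus $\hat y$ is an adjoint transform of $y$, defined over $\F$.

If $\hat y$ is not constant, Lemma~\ref{lem-adjoint} shows that its lattice is $\hat F=G+(\Lambda\cap G^\perp)$. This is rational, and $\hat F\cap\Lambda$ strictly contains $F\cap\Lambda$. We can then repeat Step~3 with $\hat y$. Since $\Lambda/(F\cap\Lambda)$ has finite dimension, we eventually reach a constant transform. The last non-constant surface is a minimal surface $x$ in $\R^n$. By the symmetry of adjoint transforms, the chain can be read backwards from $x$ to $y$.

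\emph{Step 4: the data.} Write $x=f+\bar f$ locally. By \eqref{fuchs}, the coordinates of any even parallel section are polynomials in the $\ell_i$ over $\C((t))$. By \eqref{min-frame}, two such sections are $X_\infty$ and $\lambda b^\sharp-(b\cdot f+t\,b\cdot\bar f)X_\infty$. Modulo the rational lattice of $x$, the first is non-zero and the second is $-b\cdot f$ times the first. So $f$ has entries in $\C(z,\ell_1,\dots,\ell_l)$. Its derivative $x_z$ is single valued, hence rational.

Let $\mathbb E$ be the field generated over $\C$ by $z$, $\zb$, the $\ell_i$ and the $\bar\ell_i$. By \eqref{min-frame}, both $x$ and the basis $(\phi_j)$, written in the gauge of $x$, are defined over $\mathbb E$. If this holds for one surface in the chain, it holds for the line $G/F^2$, because $G$ is rational. It then holds for the next surface and for the gauge of Lemma~\ref{lem-adjoint}. So $y$ has entries in $\mathbb E$. Being single valued, they are rational in $z$, $\zb$ and the $\ell_i+\bar\ell_i$.
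\end{proof}

\begin{remark}
Suppose that $y|_M$ is a locally smooth limit of conformal Willmore immersions of simply connected domains. Then the monodromy is trivial, so case (1) holds for any $k$. This is the situation studied in \cite{MR} for $n\le4$.
\end{remark}

\section{Willmore 2-spheres with non-unipotent monodromy}

In Sections~6.1 and~6.2 we assume that the monodromy is not unipotent.

\subsection{Counting the singular points}

\begin{lemma}\label{lem-poles}
Suppose that $T_i\not\equiv I$. Consider finitely many parallel sections on $\tilde M$, holomorphic in $\lambda\in\C^*$, which on some open set have poles of bounded order at $\lambda=0$. Their span cannot contain $L_i(\lambda)$ for almost all $\lambda\in S^1$.
\end{lemma}

\begin{proof}
Suppose that it does. The Laurent coefficients of the sections are real analytic in $z$, so the bound on the pole order holds on all of $\tilde M$. It therefore holds at $z_0$ for all their images under the monodromy. Let $\mathcal W$ be the span of these vectors over the field of meromorphic functions on $\C$. Over the subring of functions regular at $0$, they generate a finitely generated invariant module. So the trace of any monodromy $T$ on $\mathcal W$ is regular at $0$.

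By Lemma~\ref{lem-group}(b), $T(\lambda)$ acts trivially on $\C^{n+2}/\mathcal W(\lambda)$ for almost all $\lambda\in S^1$. So $\tr T$ differs by a constant from its trace on $\mathcal W$, and is an entire function. It is real on $S^1$, hence constant, and equals $\tr T(1)=n+2$. This contradicts our assumption.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem-smooth}
If $y$ is $C^\infty$ near $p_i$, then $T_i=B\bar B$ on a punctured disc around $p_i$, where $B$ is a parallel translation with axis $L_i$ which commutes with $\tau$ and is holomorphic in $\lambda\in\C$.
\end{lemma}

\begin{proposition}\label{prop-count}
No open piece of $y$ is an iterated adjoint transform of a Euclidean minimal surface. If $y$ is $C^\infty$ near $p_i$, then $T_i\equiv I$. Moreover $k\ge4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-adjoint} and \eqref{min-frame}, an iterated adjoint transform of a minimal surface has, on some disc, a parallel frame which is Laurent polynomial in $\lambda$. Lemma~\ref{lem-poles} excludes this.

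Suppose that $y$ is $C^\infty$ near $p_i$ and $T_i\not\equiv I$. Then $B\not\equiv I$, so for almost all $\lambda\in S^1$ the image of $B-I$ is a plane containing $L_i$. Form $\HH$ over a small disc in the domain of $B$. The space $\mathcal W=(B-I)\HH$ is parallel, of dimension two over $\F((t))$. Put $\mathcal W^j=\mathcal W\cap F^j$. As $\mathcal W^3=t\mathcal W^0$ has codimension two in $\mathcal W^0$, we have $\mathcal W^j=\mathcal W^{j+1}$ for some $j\in\{0,1,2\}$. By \eqref{filtration}, this lattice is preserved by $\nabla$ and $\nb$.

By truncating coefficients, choose a basis $w_1,w_2$ of $\mathcal W^j$ which consists of images of Laurent polynomials under $B-I$. The connection matrix in this basis has no negative powers of $\lambda$. By Cramer's rule it converges for small $\lambda$, near a generic point $z_1$. So the parallel sections with initial values $w_1(\lambda,z_1)$ and $w_2(\lambda,z_1)$ have poles of bounded order at $\lambda=0$ near $z_1$. They span $\im(B-I)$ for almost all $\lambda\in S^1$, contrary to Lemma~\ref{lem-poles}.

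Thus at most $k$ of the $T_i$ are non-trivial. If $k\le3$, then by Lemma~\ref{lem-group}(c),(d) a fixed loop has trace $n+34$ for almost all $\lambda\in S^1$. By continuity this holds at $\lambda=1$, where the monodromy is trivial. This is absurd.
\end{proof}

\subsection{Lowering the codimension}

\begin{proposition}\label{prop-reduce}
If $n\ge k$, finitely many B\"acklund transforms take $y$ into $S^{k-1}$.
\end{proposition}

\begin{proof}
A real parallel null line in $\F(\lambda)^{n+2}$ would give, by analytic continuation, a real null line invariant under the monodromy for almost all $\lambda\in S^1$. By Lemma~\ref{lem-group}(a) there is none. This property is gauge invariant, so Proposition~\ref{prop-backlund} applies at every stage below.

Let $\K=\R\big(\mathrm i\frac{1-t}{1+t}\big)$ be the field of even real rational functions of $\lambda$. Consider the $\C(\lambda)$-span of the single-valued parallel Laurent polynomials. By Propositions~\ref{prop-poly} and~\ref{prop-count} and Lemma~\ref{lem-group}(c), it has dimension at least $n+2-k$. By Galois descent, its odd real elements form a $\K$-vector space $\mathcal Q$ of the same dimension. The $\K$-valued form $\<\,,\>$ on $\mathcal Q$ is positive definite at almost all points of $S^1$, since $S$ is Lorentzian.

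\emph{Step 1: if $\dim\mathcal Q\ge2$, then $\mathcal Q$ contains a unit vector $\nu$ without poles on $S^1$.} By a theorem of Witt \cite{Witt}, a ternary quadratic form over a real rational function field in one variable is isotropic if it is indefinite at almost all real points. So a positive binary form over $\K$ represents $1$. Thus there are orthogonal $\nu_1,\nu_2\in\mathcal Q$ with $\<\nu_1,\nu_1\>=1$ and $\<\nu_2,\nu_2\>=\delta\ne0$. The unit vectors in their span, other than $-\nu_1$, are
\[\nu=\frac{(1-\delta h^2)\nu_1+2h\nu_2}{1+\delta h^2},\qquad h\in\K.\]
They are regular at each point of $S^1$ where $\nu_1,\nu_2$ are regular and $\delta>0$.

Let $t=c$ be one of the finitely many other points of $S^1$. The elements of $\K\nu_1+\K\nu_2$ that are regular at $c$ form a free module of rank two over the local ring. The values of a basis at $\lambda=\sqrt c$ are independent over $\R$. They are real and parallel, so at a generic point of $M$ they span a plane in $\R^{n+2}_1$. Such a plane contains a spacelike vector. Dividing by a square root, we obtain a regular unit vector over the completion of $\K$ at $c$. Up to sign it corresponds to a Laurent series $h_c$. Any $h\in\K$ which agrees with all the $h_c$ to sufficiently high order gives the required $\nu$.

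\emph{Step 2: making $\nu$ constant.} The vector $u=\lambda\nu$ is a parallel rational section of $E$, with $\<u,u\>\d t/t=\d t$. Its poles lie at constant values of $t$ off the unit circle. Suppose that it has a pole of order $q\ge1$ at $c$, where $|c|<1$. Apply the B\"acklund transform given by $w=(t-c)^{q-1}u$. This lowers the order of the pole at $c$, and changes no other stalk in the closed unit disc.

After finitely many such steps, $u$ is regular in the closed disc. Now $u\in F$ and $\nabla u=0$, so $u\in F^2$. Hence $\nu$ is regular for $|\lambda|\le1$. Being real, it is regular for all $\lambda$, and so it is independent of $\lambda$. It is odd and $\d_1$-parallel, so it is a constant unit vector in $V^\perp$. The new surface therefore lies in the hypersphere determined by $\nu$.

The gauges used have their poles at constant values of $\lambda$. So we can repeat both steps in this hypersphere, with $\mathcal Q\cap\nu^\perp$ in place of $\mathcal Q$. This can be done $n+1-k$ times, which brings us to $S^{k-1}$.
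\end{proof}

\subsection{Conclusion of the classification}

Theorem~\ref{main} follows from Propositions~\ref{prop-unipotent}, \ref{prop-count} and~\ref{prop-reduce}.

\begin{proof}[Proof of Corollary~\ref{cor-S5}]
For an adjoint pair put $\hat P=\rho P+2\eta$. Then $\<P,\hat P\>=0$ and
\[2\<\eta,\kappa\>=\<\hat P,P_z\>=-\<\hat P_z,P\>.\]
So the condition $\<\eta,\kappa\>=0$ is symmetric in the pair. If it holds and $\<\kappa,\kappa\>\not\equiv0$, then $\bar\mu$ is a double root of the quadratic equation $\<\eta,\eta\>=0$, and the adjoint transform is unique.

By Theorem~\ref{main}, there is a shortest chain $x=y_0,\dots,y_h=y$ of adjoint transforms with $x$ as in case (1). If $h=0$, then $y$ is minimal. Otherwise $x$ has an adjoint transform besides the constant one, for which $\eta=0$. So $x$ is superconformal, and $\<\eta,\kappa\>=0$ for the pair $x,y_1$.

If $x$ is full in $S^5$, then $y_1$ is not superconformal, by the local result \cite[Proposition 4.1]{MWW}. Its only adjoint transform is then $x$, so $h=1$.

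If $x$ lies in some $S^4$, so does the whole chain. For a superconformal surface in $S^4$, both $\eta$ and $D_z\eta$ are multiples of $\kappa$. So $\hat P_z$ lies in the null space $\Span\{P,\kappa\}$, and each adjoint transform is again superconformal.
\end{proof}

\section{Examples in $S^{k-1}$ with $k$ singular points}

We now prove Theorem~\ref{thm-sharp}. The examples are small deformations of a round sphere which are forced through $k$ points in general position on a hypersphere.

\subsection{The construction}

Fix $k\ge4$ distinct points $p_1,\dots,p_k$ on the equator $\{p^3=0\}$ of $S^2\subset\R^3$. For $u\in W^{2,4}(S^2,\R^{k-3})$ consider the $C^1$ embedding
\[y_u(p)=\frac{(p,u(p))}{\sqrt{1+|u(p)|^2}}\in S^{k-1}.\]
The integrand of $W(y_u)$ is a quadratic polynomial in the second derivatives of $u$, with coefficients smooth in the 1-jet. Since $W^{2,4}\subset C^1$, the first variation is a smooth map $W':W^{2,4}\to(W^{2,4/3})^*$. It vanishes at $0$, and its linearization there is $\frac12\Delta(\Delta+2)$.

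Restrict to functions and distributions that are even in $p^3$. Given $a_i\in\R^{k-3}$, consider the system
\begin{equation}\label{points}
W'(u)=\sum c_i\delta_{p_i},\qquad u(p_i)=a_i\quad(1\le i\le k)
\end{equation}
for $u$ and $c_i\in\R^{k-3}$. Its linearization at $0$ is Fredholm of index zero. An element of the kernel satisfies $\int u\cdot\Delta(\Delta+2)u=0$, so the components of $u$ lie in $\Span\{1,p^1,p^2\}$. They vanish at the $p_i$, so $u=0$ and $c_i=0$. By the inverse function theorem, \eqref{points} has a small solution for all small $(a_i)$.

The linearized system acts on each component separately, and defines a linear map $(a_i)\mapsto(c_i)$ of $\R^k$. Its kernel consists of the values of $\Span\{1,p^1,p^2\}$ at the $p_i$. Its image lies in the space of linear relations among the vectors $(1,p_i)$, and equals that space by a dimension count. Any three of these vectors are independent and $k\ge4$, so each of them occurs in some relation.

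Choose $a_i^0\in\R^{k-3}$ so that the $k$ vectors $(1,p_i,a_i^0)$ are independent, and take $a_i=\varepsilon a_i^0$. By the last paragraph, every $c_i$ is non-zero to first order in $\varepsilon$. So for small $\varepsilon>0$ all $c_i\ne0$, and the null lines $y_u(p_i)$ are linearly independent.

Away from the $p_i$, the surface is a weak Willmore immersion, hence smooth \cite{Riviere}. Its metric is H\"older continuous. Uniformization therefore turns it into a $C^1$-embedded branched Willmore 2-sphere $y$, with $m=1$ at each $p_i$.

\subsection{Properties of the examples}

\noindent\textbf{Claim 1.} \emph{The monodromy of $y$ is not unipotent, $y$ is not smooth at any $p_i$, and $\dim S=k$ for $\lambda\in S^1\setminus\{1\}$ near $1$.}

Suppose that $T_i\equiv I$. Differentiating at $\lambda=1$ gives $\oint*\NN=0$ on small circles around $p_i$. Take a Euclidean chart that contains the whole surface. By \eqref{BR} and \eqref{frame},
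\[\NN=\pm X\wedge(DH)^\sharp+O(r^{-2\epsilon}),\]
where $DH$ is the normal part of $\d H$. It follows that $\oint*DH\to0$ as $r\to0$.

Let $\dot x$ be the $C^1$ variation field given by a smooth variation of $u$ supported near $p_i$. Outside the disc of radius $r$, the first variation of $\int|H|^2\d A$ is a boundary term of the form
\[\pm\oint\dot x\cdot*DH+O(r^{1-2\epsilon}).\]
This tends to zero. Hence $c_i=0$, a contradiction.

So $T_i(\lambda)\ne I$ for all $i$ and all $\lambda\ne1$ near $1$. By Lemma~\ref{lem-local}, the axes $L_i(\lambda)$ are close to the $y(p_i)$, and are therefore independent. Claim~1 follows from Lemma~\ref{lem-group} and Proposition~\ref{prop-count}. In particular $y$ belongs to case (2).

\medskip
\noindent\textbf{Claim 2.} \emph{The constant unit vector $b\in\R^{k+1}_1$ in the $p^3$-direction lies in $V$.}

Let $\xi$ be the $V^\perp$-component of $b$. In the normal bundle of $y$ in $S^{k-1}$ it corresponds to $b^\perp+(b\cdot y)H$. By symmetry, along the equator $b$ is tangent and $b\cdot y=0$. With \eqref{BR} it follows that $|\xi|$ is continuous on the closed upper hemisphere and vanishes on its boundary, including the $p_i$.

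Since $\d b=0$, we have $D_z\xi=-\NN_z(b-\xi)$ and $\mathcal D_\zb(b-\xi)=-\NN_\zb\xi$. Flatness of \eqref{family} gives $\mathcal D_\zb\NN_z=0$. Hence
\[D_\zb D_z\xi=\NN_z\NN_\zb\xi=-2\<\xi,\bar\kappa\>\kappa.\]
So in the induced metric $\Delta|\xi|\ge-C|\mathrm{II}|^2|\xi|$ weakly on the open hemisphere. The maximum estimate for subsolutions \cite[Theorem 8.16]{GT}, applied on an exhaustion of the hemisphere, gives
\[\sup|\xi|\le C'\|\mathrm{II}\|_{L^4}^2\sup|\xi|,\]
with $C'$ uniform for small $\varepsilon$. Since $\|\mathrm{II}\|_{L^4}\to0$ with $\varepsilon$, we get $\xi=0$. Geometrically, each half of $y$ is a minimal disc in hyperbolic $(k-1)$-space.

\medskip
\noindent\textbf{Claim 3.} \emph{No sequence of adjoint and B\"acklund transforms over $M$ takes $y$ into $S^{k-2}$.}

Regard $y$ as a surface in $S^n$, and put $q=n+2-k$. By Claim~1, the parallel elements of $\F(\lambda)^{n+2}$ span a space of dimension at most $q$. By Claim~2, this space has an orthonormal basis made of the even vector $b$ and $q-1$ odd vectors, the constant normals of $S^{k-1}$.

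Suppose that transforms took $y$ into $S^{k-2}$. Their gauges are orthogonal and preserve parity. So the $q$ constant normals of $S^{k-2}$ would give an orthonormal basis of the same space made of odd vectors. The exterior products of the two bases agree up to sign, but $\tau$ multiplies them by $(-1)^{q-1}$ and $(-1)^q$. This contradiction proves Claim~3 and Theorem~\ref{thm-sharp}. \qed

\appendix
\section{Appendix}

\subsection{Extension across the punctures}\label{app-extension}

Let $\Sigma\to S^2$ be the double cover branched at $p_0,\dots,p_l$. Near a puncture write $z=\zeta^2$. As $2a$ is an integer, the unitary frame
\[\zeta^{-2a}X,\quad e_i^\sharp,\quad\xi_\alpha,\quad\zeta^{2a}X^*\]
is single valued. We use it to extend the trivial bundle smoothly over $\Sigma$. By \eqref{basic}, the $(0,1)$-part of $\d_\lambda$ in this frame is $\partial_{\bar\zeta}+\alpha_0+\lambda\alpha_1$, with $\alpha_j=O(|\zeta|^{-1/4})\in L^4$. The $(1,0)$-part has coefficients $O(|\zeta|^{-1})$.

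An operator $\partial_{\bar\zeta}+\alpha$ with $\alpha\in L^4$ has a continuous invertible holomorphic frame on a small disc. Indeed, the Cauchy transform $\mathcal C:L^4\to C^0$ has small norm there, so a Neumann series solves $h=I-\mathcal C(\alpha h)$. For $\alpha=\alpha_0+\lambda\alpha_1$, we can take $h$ holomorphic in $|\lambda|<2$.

The same argument applies to the bundles $t^{-q}F/F$, because $Z$ is spanned by $X$ and one of $e_1^\sharp\pm\mathrm ie_2^\sharp$. In such a frame, a holomorphic section which grows at most like a power of $1/|\zeta|$ is meromorphic.

\begin{proof}[Proof of Proposition~\ref{prop-poly}]
Write $\psi\in\mathcal S_j(\lambda)$ as $\sum\psi_I\ell^I$. By interpolation, each $\psi_I$ is a combination of finitely many deck translates of $\psi$, with coefficients polynomial in the $\ell_i$. So $\psi_I$ and its first derivatives grow at most like a fixed power of $1/|\zeta|$, with exponent independent of $\lambda$. For a fixed large $q$, the tuple $(\psi_I)$ thus lies in the Banach space $\mathcal B$ of tuples of sections on $\Sigma$ which are $W^{1,4}$ after multiplication by $\zeta^q$ near each puncture.

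The space $\mathcal S_j(\lambda)\subset\mathcal B$ is cut out by three conditions: $\nb\psi_I=0$, $\lambda\nabla\psi=0$, and invariance under the covering involution. Each is given by bounded operators, polynomial in $\lambda\in\C$, with values in a suitably weighted $L^4$-space. The first operator is Fredholm, being a compact perturbation of a smooth $\bar\partial$-operator on $\Sigma$.

Fix $\lambda_0\in\C$. By Lyapunov--Schmidt reduction, for $\lambda$ near $\lambda_0$ the kernel of the first operator lies in a finite dimensional subspace depending holomorphically on $\lambda$. Restrict all three conditions to this subspace. We obtain holomorphic $\mathcal B$-valued functions which form a basis of $\mathcal S_j(\lambda)$ for $\lambda\ne\lambda_0$ near $\lambda_0$. The point $\lambda_0=\infty$ is handled by conjugation: $\mathcal S_j(1/\bar\lambda)=\overline{\mathcal S_j(\lambda)}$, because $\ell_i+\bar\ell_i$ is single valued.

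Hence, off a fixed finite set of $\lambda$, the subspace $\{(\psi(z_0),\psi(z)):\psi\in\mathcal S_j(\lambda)\}$ is a rational function of $\lambda$ for each $z\in\tilde M$. Choose polynomial vectors which form a basis of $\{\psi(z_0):\psi\in\mathcal S_j(\lambda)\}$ for almost all $\lambda$, and extend them by parallel transport. At each $z$ the extensions are rational in $\lambda$ and holomorphic on $\C^*$, so they are Laurent polynomials. Their coefficients are real analytic in $z$. By Baire's theorem, only finitely many of these are not identically zero.
\end{proof}

\subsection{Smooth branch points}

\begin{proof}[Proof of Lemma~\ref{lem-smooth}]
We use the notation of Section~4.1. The Taylor series of $x_z\cdot x_\zb$ begins with a positive multiple of $(z\zb)^{m-1}$. So its reciprocal has an asymptotic expansion in homogeneous Laurent polynomials in $z,\zb$ of increasing degree, which can be differentiated termwise. The same then holds for $H$ and for $\mathbf n$, whose expansion begins with a constant. Hence it holds for the frame \eqref{frame} and for $\Omega_\lambda$.

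Truncate the expansion of $\Omega_\lambda$ at a large degree $q$, and replace $\zb$ by an independent variable $z'$. This gives a holomorphic metric connection on $(\C^*)^2$. The bound \eqref{basic} amounts to lower bounds on the degrees that occur, so it remains valid on the tori $|z|=|z'|=r$. Since $\d_\lambda$ is flat, the curvature on these tori is $O(r^{q-c})$. Here and below $c$ is independent of $q$, and estimates are locally uniform in $\lambda\in\C^*$.

Let $B_q(\lambda,z)$ be the holonomy along the loop $\varphi\mapsto(z,e^{-\mathrm i\varphi}\zb)$. Only the $\d z'$-component of the connection enters, so $B_q$ is holomorphic in $\lambda\in\C$. It is orthogonal, it commutes with $\tau$, and $\|B_q-I\|\to0$. Its conjugate $\bar B_q$ is the holonomy along $(e^{\mathrm i\varphi}z,\zb)$. The real circle $(e^{\mathrm i\varphi}z,e^{-\mathrm i\varphi}\zb)$ is homotopic in the torus to the product of these two loops. The variation of holonomy under a homotopy is bounded by an integral of the curvature. Together with the truncation error, this gives
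\[\|\d_\lambda B_q\|+\|B_{q+1}-B_q\|+\|T_i-B_q\bar B_q\|=O(r^{q-c}).\]

Radial transport of endomorphisms has norm at most $C(r'/r)^{2a}$. So for large $q$, the radial transports of $B_q$ from the circle of radius $r$ converge as $r\to0$. The limit $B$ is parallel, independent of $q$, and holomorphic in $\lambda\in\C^*$. It satisfies $\|B-B_q\|=O(r^{q-c})$. The parallel endomorphism $T_i-B\bar B$ decays faster than any power of $r$, so it vanishes. By Lemma~\ref{lem-local}, $B$ is a translation with axis $L_i$.

It remains to extend $B$ to $\lambda=0$. With $h$ as in Section~\ref{app-extension}, the matrix $h^{-1}Bh$ is holomorphic in $(\lambda,\zeta)$ for $0<|\lambda|<2$ and $\zeta\ne0$. Its Laurent coefficients of negative order in $\lambda$ are $O(r^{q-c})$ for every $q$, because $h^{-1}B_qh$ has none. They are holomorphic in $\zeta$, so they vanish.
\end{proof}

\end{document}
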